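\documentclass[12pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[unicode]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
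\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A universal frame set for all Schwartz windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $d$ we construct one set $\Lambda\subset\R^{2d}$ of density $2$ such that
$$\left\{e^{2\pi i \xi\cdot t}g(t-x)\colon (x,\xi)\in\Lambda\right\}$$
is a frame in $L^2(\R^d)$ for \emph{every} nonzero Schwartz function $g$. The set is a union of two lattices. On the line it is $\Z^2\cup e^{i\theta}\Z^2$, with an explicit arithmetic condition on $\theta$, and it also serves all nonzero rational functions in $L^2(\R)$ and all nonzero compactly supported functions of bounded variation. No union of two lattices of smaller density is universal, and for our sets the class of windows cannot be enlarged to the whole Feichtinger algebra.
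\end{abstract}

\maketitle

\section{Introduction}

Write $e(s)=e^{2\pi i s}$. A point $z=(x,\xi)\in\R^{2d}$ acts on $L^2(\R^d)$ by the time-frequency shift
$$\pi_z g(t):=e(\xi\cdot t)\,g(t-x).$$
The {\it Gabor system} with window $g\in L^2(\R^d)$ over a countable set $\Lambda\subset\R^{2d}$ is $\G(g,\Lambda):=\{\pi_\lambda g\mid \lambda\in\Lambda\}$. It is a {\it frame} when
\begin{equation}\label{eq:frame}
\sum_{\lambda\in\Lambda}|\langle f,\pi_\lambda g\rangle|^2\asymp\|f\|_2^2,\qquad f\in L^2(\R^d),
\end{equation}
with constants that may depend on $g$ and $\Lambda$.

Semenov \cite{Sem} found sets in $\R^2$ that give a frame simultaneously for all rational windows of a fixed degree which satisfy a non-vanishing condition. We ask whether the window needs any special structure at all. Call $\Lambda$ {\it universal} if $\G(g,\Lambda)$ is a frame for every nonzero $g$ in the Schwartz class $\Sch(\R^d)$. A lattice is never universal, however dense it is. For example, $\alpha\Z\times\beta\Z$ fails for all windows supported in an interval shorter than $\alpha$. We show that a union of two lattices can be universal, even though each of the two has critical density and so, by the Balian--Low theorem, gives a frame for no Schwartz window.

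\subsection{The case of the line}
Let $d=1$ and identify $\R^2$ with $\CC$.

\begin{definition}\label{def:angle}
An angle $\theta\in\R$ is admissible if there are infinitely many primes $p=a^2+b^2$, $a,b\in\Z$, for which
$$\left|e^{i\theta}-\frac{a+bi}{a-bi}\right|<e^{-p^3}.$$
\end{definition}

In any dimension, let $M^1$ be the Feichtinger algebra, with norm $\int_{\R^{2d}}|\langle g,\pi_z e^{-\pi|\cdot|^2}\rangle|\,dz$, and put
$$\QQ:=\{g\in L^2(\R^d)\mid |t|^sg\in L^2\text{ and }|\xi|^s\widehat g\in L^2\text{ for some }s>0\}.$$
Thus $\Sch\subset M^1\cap\QQ$. Let $\BB$ be the space of functions $g$ of bounded variation on $\R$ with $(1+|t|)g\in L^1(\R)$.

\begin{definition}
The class $\K$ consists of all sums $g_0+g_1+\widehat{g_2}$ with $g_0\in M^1\cap\QQ$ and $g_1,g_2\in\BB$.
\end{definition}

\begin{maintheorem}\label{th:1}
Admissible angles form a dense $G_\delta$ subset of $\R$. If $\theta$ is admissible, then the set $\Z^2\cup e^{i\theta}\Z^2$ has density $2$, and
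$$\G(g,\ \Z^2\cup e^{i\theta}\Z^2)$$
is a frame in $L^2(\R)$ for every nonzero $g\in\K$.
\end{maintheorem}

Besides the Schwartz class, $\K$ contains all compactly supported functions of bounded variation and their Fourier transforms, such as the Haar function, the $B$-splines and the sinc function. It also contains every rational function in $L^2(\R)$, because the Fourier transform of such a function is a decaying exponential polynomial on each half-axis.

\subsection{The general case}
The same density suffices in all dimensions. Put $\Gamma=\Z^{2d}$, and for a symplectic matrix $A\in\Sp(2d,\R)$ let
$$\Lambda_A:=\Gamma\cup A\Gamma.$$

\begin{definition}\label{def:matrix}
Let $p$ be a prime. A matrix $B\in\Sp(2d,\R)$ is a $p$-neighbour if $\Gamma\cap B\Gamma$ has index $p$ in $\Gamma$. A matrix $A\in\Sp(2d,\R)$ is admissible if $\Gamma\cap A\Gamma=\{0\}$ and, for infinitely many primes $p$, there is a $p$-neighbour $B_p$ with $\|A-B_p\|<e^{-p^3}$.
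\end{definition}

For admissible $A$ the set $\Lambda_A$ has density $2$.

\begin{maintheorem}\label{th:2}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] Admissible matrices form a residual subset of $\Sp(2d,\R)$. If $A$ is admissible, then $\G(g,\Lambda_A)$ is a frame in $L^2(\R^d)$ for every nonzero $g\in M^1\cap\QQ$. In particular, $\Lambda_A$ is universal.
\item[(ii)] Let $\mathcal C$ be any countable union of compact subsets of $L^2(\R^d)$. Then for all $A$ in a residual subset of $\Sp(2d,\R)$, the system $\G(g,\Lambda_A)$ is a frame for every nonzero $g\in M^1\cap\mathcal C$.
\end{enumerate}
\end{maintheorem}

Part (ii) allows one to replace the powers in the definition of $\QQ$ by any fixed weight tending to infinity. Part (i) gives the following uniqueness theorem for the short-time Fourier transform, in which neither of the two arguments is prescribed.

\begin{maincorollary}\label{cor:1}
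Let $A$ be admissible, $f\in\Sch'(\R^d)$ and $g\in\Sch(\R^d)$. If $\langle f,\pi_\lambda g\rangle=0$ for all $\lambda\in\Lambda_A$, then $f=0$ or $g=0$.
\end{maincorollary}

Our last theorem shows that the construction is sharp with respect to both the density and the class of windows. A {\it period} of a set is a nonzero translation that maps the set onto itself.

\begin{maintheorem}\label{th:3}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is universal and $\Lambda_1\subset\Lambda$ has a period, then $D^-(\Lambda\setminus\Lambda_1)\geq1$. Hence a universal set has no period, and a universal union of two sets with periods (for instance, of two arbitrary lattices) has lower density at least $2$.
\item[(ii)] For every $A\in\Sp(2d,\R)$ there is a nonzero $g\in M^1$ for which $\G(g,\Lambda_A)$ is not a frame.
\end{enumerate}
\end{maintheorem}

\begin{remark}
We do not prove the bound $D^-(\Lambda)\geq2$ for universal sets of arbitrary shape. Also, our sets are unions of two separated sets but are not separated themselves. We do not know whether a separated universal set exists.
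\end{remark}

\subsection{State of the Art}
Each nonzero window in $M^1$ generates a frame over all sufficiently dense separated sets \cite{FG}, but the density required depends on the window. Frames of density $1+\eps$ can be extracted from denser ones \cite{BCL, BvV}, and here the extracted set depends on the window.

Sets that serve a whole family of windows are known for families with a rigid structure. For Gaussians on the line, any separated set of lower density greater than $1$ will do \cite{L, SW}. Belov and Mironov \cite{BM} have shown that no other window with a continuous Zak transform admits such a density description. All rectangular lattices of density greater than $1$ serve the rational functions of Herglotz type \cite{BKL} and, by a recent theorem \cite{TP}, all continuous integrable totally positive functions.

The closest result to ours is that of Semenov \cite{Sem}. Given $\eps$ and $M$, he constructs a product set of density at most $1+\eps$ that works for all rational windows of degree $M$ whose associated exponential polynomial has no zeros on a half-axis. His density is smaller than ours, while his windows depend on finitely many parameters. His sets have a period, so they are not universal in our sense. We are not aware of any earlier set, of any density, that serves all Schwartz windows or even all windows in $C_c^\infty(\R)$.

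The notion of universality comes from the theory of exponential systems. Olevskii and Ulanovskii \cite{OU} constructed universal sampling sets for compact spectra of a given measure, and showed that there are none for general measurable spectra. Matei and Meyer \cite{MM} proved that simple quasicrystals are universal sampling sets; see \cite{BFLT} for recent progress on universal completeness. Theorems \ref{th:2} and \ref{th:3}(ii) display a similar contrast.

Our arithmetic tool is Chebotarev's theorem on the minors of the Fourier matrix of prime order, in the form of Tao's uncertainty principle \cite{Tao}. It has been applied to finite Gabor systems in \cite{LPW, KPR}. Step 2 in the proof of Lemma \ref{lem:sampling} is the usual multi-coset computation (see \cite{VB}), and Step 3 is a transference argument of Calder\'on's type. The interpolation trick in Lemma \ref{lem:talbot} is borrowed from the proof by Alman and Williams \cite{AW} that Walsh--Hadamard matrices are not rigid.

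\subsection{Structure of the paper}
Section \ref{sect:outline} reduces the positive results to a frame criterion and an uncertainty principle. The criterion is proved in Section \ref{sect:crit}, and admissible angles and matrices are constructed in Section \ref{sect:lambda}. Sections \ref{sect:fibres} and \ref{sect:lemma} are devoted to the uncertainty principle. The three theorems are proved in Sections \ref{sect:th1}, \ref{sect:th2} and \ref{sect:th3}.

\subsection{Notations}
We use $\widehat f(\xi)=\int f(t)e(-\xi\cdot t)\,dt$ and the symplectic form $\sigma(z,z')=\xi\cdot x'-x\cdot\xi'$, so that
$$\pi_z\pi_{z'}=e(\sigma(z,z'))\,\pi_{z'}\pi_z.$$
The torus $\T=\R^{2d}/\Gamma$ is identified with $[0,1)^{2d}$. It is dual to $\Gamma$ under the pairing $e(\sigma(n,y))$. Lebesgue measure is written $|E|$, and cardinality $\#E$. The lower Beurling density is
$$D^-(\Lambda)=\liminf_{R\to\infty}\inf_{z}R^{-2d}\,\#\big(\Lambda\cap(z+[0,R]^{2d})\big).$$
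The upper density $D^+$ is defined with $\limsup$ and $\sup$, and we speak of the density when the two agree. A function on $\T$ is called {\it Riemann integrable} if it agrees a.e.\ with a bounded function that is continuous at almost every point. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided estimates up to positive constants. Throughout,
$$K_p:=p^{p^2}.$$
Once an admissible $A$ and its approximations $B_p$ are fixed, $p$ runs over the corresponding primes.

\section{Outline of the paper}\label{sect:outline}

\subsection{Two Zak transforms}
We recall some standard facts, see \cite[Chapters 8, 9, 12]{Gro} and \cite[Chapter 4]{Fol}. The Zak transform
$$Zf(x,\xi)=\sum_{k\in\Z^d}f(x+k)e(-k\cdot\xi)$$
is a unitary map from $L^2(\R^d)$ onto $L^2(\T)$. For $n\in\Gamma$ and $z\in\R^{2d}$,
\begin{equation}\label{eq:zak}
Z(\pi_nf)(y)=e(\sigma(n,y))Zf(y),\qquad Z(\pi_zf)(y)=c(z,y)Zf(y-z),
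\end{equation}
where $c$ is a unimodular Borel function. If $f\in M^1$, then $Zf$ is continuous on $\R^{2d}$ and has a zero, and $|Zf|$ is continuous on $\T$.

For $A\in\Sp(2d,\R)$ let $\mu(A)$ be the metaplectic operator. It is unitary, is defined up to a unimodular factor, and preserves $\Sch$ and $M^1$. The operator $\mu(A)\pi_z\mu(A)^{-1}$ is a unimodular multiple of $\pi_{Az}$. The map $\mu$ is a projective representation, and locally it can be chosen strongly continuous. Put
$$Z_A:=Z\mu(A)^{-1},\qquad V_n^A:=\mu(A)\pi_n\mu(A)^{-1},\quad n\in\Gamma.$$
Then $n\mapsto V_n^A$ is a unitary representation of $\Gamma$, each $V_n^A$ is a unimodular multiple of $\pi_{An}$, and
\begin{equation}\label{eq:zakA}
Z_A(V_n^Af)(y)=e(\sigma(n,y))Z_Af(y).
\end{equation}
Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{\lambda\in\Gamma}|\langle f,\pi_\lambda g\rangle|^2+\sum_{\lambda\in A\Gamma}|\langle f,\pi_\lambda g\rangle|^2=\int_\T|Zg|^2|Zf|^2+\int_\T|Z_Ag|^2|Z_Af|^2.
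\end{equation}
The left-hand side is within a factor $2$ of the sum in \eqref{eq:frame} for $\Lambda=\Lambda_A$. The argument turns on the two numbers
$$\nu(g):=|\{y\in\T\mid Zg(y)\ne0\}|,\qquad \nu_A(g):=|\{y\in\T\mid Z_Ag(y)\ne0\}|.$$

\subsection{Proofs of the Theorems}
The first ingredient is a criterion.

\begin{theorem}\label{th:crit}
Let $A\in\Sp(2d,\R)$ and $g\in L^2(\R^d)$.
\begin{enumerate}
\item[(a)] If $A$ is admissible, $Zg$ and $Z_Ag$ are Riemann integrable, and $\nu(g)+\nu_A(g)>1$, then $\G(g,\Lambda_A)$ is a frame.
\item[(b)] If $g\in M^1$ and $\G(g,\Lambda_A)$ is a frame, then $\nu(g)+\nu_A(g)>1$.
\end{enumerate}
\end{theorem}

The second ingredient says that the inequality in this criterion holds automatically. Put
$$\rho_g(A,B):=\big\||Z_Ag|-|Z_Bg|\big\|_{L^2(\T)}.$$

\begin{theorem}\label{th:up}
Let $A$ be admissible, with approximations $B_p$. Suppose that $g\ne0$, that $Zg$ is Riemann integrable, and that
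\begin{equation}\label{eq:reg}
K_p\,\rho_g(A,B_p)\to0.
\end{equation}
Then $\nu(g)+\nu_A(g)>1$. Condition \eqref{eq:reg} holds for every $g\in\QQ$.
\end{theorem}

Both statements come from the same finite-dimensional fact. For a $p$-neighbour $B$, the passage from $Z$ to $Z_B$ splits into Fourier transforms on $\Z/p\Z$, where a nonzero vector and its transform have fewer than $p$ zeros in total. We use this once for the signal $f$ and once for the window $g$. In each case the loss is a power of $K_p$, which is negligible against $e^{p^3}$, so the conclusion passes from $B_p$ to $A$. Theorems \ref{th:1} and \ref{th:2} follow by checking the hypotheses above.

For the negative results we need the density theorem of Ramanathan and Steger, in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{CDH}}]\label{th:density}
Let $g_1,\dots,g_l\in L^2(\R^d)$ be nonzero. If the union of the systems $\G(g_j,\Lambda_j)$ is a frame, then the union $\Lambda$ of the sets $\Lambda_j$, counted with multiplicity, satisfies $1\leq D^-(\Lambda)\leq D^+(\Lambda)<\infty$.
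\end{theorem}

\section{Main criterion}\label{sect:crit}

\subsection{The Fourier matrix}
Let $\F=p^{-1/2}(e(jk/p))_{j,k\in\Z/p\Z}$ with $p$ prime. Chebotarev's theorem states that every square submatrix of $\F$ is invertible (see \cite{Tao}). We need a quantitative version.

\begin{lemma}\label{lem:cheb}
If $I,J\subset\Z/p\Z$ and $\#I+\#J\geq p$, then for all $c\in\CC^p$
$$\|c\|^2\leq K_p\Big(\sum_{j\in I}|c_j|^2+\sum_{k\in J}|(\F c)_k|^2\Big).$$
\end{lemma}

\begin{proof}
We may assume $l:=p-\#I>0$. Let $M$ be an $l\times l$ submatrix of $\sqrt p\,\F$ with columns outside $I$ and rows in $J$. Its determinant is a nonzero algebraic integer in $\mathbb Q(e(1/p))$. By Hadamard's inequality each of its $p-1$ Galois conjugates has modulus at most $p^{p/2}$. Their product is a nonzero integer, so $|\det M|\geq p^{-p(p-2)/2}$. Since $\|M\|\leq\sqrt p$, the least singular value of $p^{-1/2}M$ is at least $1/L$, where $L=p^{p(p-1)/2}$.

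Write $c=c'+c''$ with $c'$ supported in $I$ and $c''$ supported outside $I$. Then
$$\|c''\|\leq L\|(\F c'')|_J\|\leq L\big(\|(\F c)|_J\|+\|c'\|\big).$$
This gives the claim with the constant $3L^2\leq K_p$.
\end{proof}

\subsection{Neighbours}\label{sub:neigh}
For a $p$-neighbour $B$ put
$$\Gamma_B=\{n\in\Gamma\mid Bn\in\Gamma\},\qquad H_B=(B\Gamma+\Gamma)/\Gamma,\qquad H_B'=(B^{-1}\Gamma+\Gamma)/\Gamma.$$
The lattices $\Gamma$ and $B\Gamma$ have the same covolume, so their intersection has index $p$ in both. Hence $\Gamma_B$ has index $p$ in $\Gamma$, and $H_B,H_B'$ are subgroups of $\T$ of order $p$. Since $B$ preserves $\sigma$, the annihilator of $H_B$ in $\Gamma$ is $\Gamma\cap B\Gamma$, and the annihilator of $H'_B$ is $\Gamma_B$.

\begin{lemma}\label{lem:equi}
Let $A$ be admissible and let $E\subset\T$ be open. Then
$$\liminf_{p\to\infty}\ \min_{y\in\T}\ \frac1p\,\#\big(E\cap(y+H_{B_p})\big)\geq|E|,$$
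and the same is true for $H'_{B_p}$.
\end{lemma}

\begin{proof}
Fix $n\in\Gamma\setminus\{0\}$. Neither $An$ nor $A^{-1}n$ lies in $\Gamma$, so for large $p$ neither $B_pn$ nor $B_p^{-1}n$ does. Then the character $e(\sigma(n,\cdot))$ has mean zero on every coset of $H_{B_p}$ and of $H'_{B_p}$. It follows that the means of a continuous function over these cosets converge uniformly to its integral. Approximate $1_E$ from below by continuous functions.
\end{proof}

\subsection{The sampling inequality}

\begin{lemma}\label{lem:sampling}
Let $A$ be admissible, and let $E,F\subset\T$ be open sets with $|E|+|F|>1$. Then
$$\|f\|_2^2\lesssim\int_E|Zf|^2+\int_F|Z_Af|^2,\qquad f\in L^2(\R^d).$$
\end{lemma}

\begin{proof}
{\bf Step 1}. Let $E_r$ and $F_r$ be the sets of points at distance greater than $r$ from $\T\setminus E$ and from $\T\setminus F$, respectively. Fix $r>0$ such that $|E_r|+|F_r|>1$. By Lemma \ref{lem:equi}, for large $p$ and $B=B_p$ we have
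\begin{equation}\label{eq:count}
\#\big(E_r\cap(y+H_B)\big)+\#\big(F_r\cap(\eta+H'_B)\big)\geq p\quad\text{for all }y,\eta\in\T.
\end{equation}

{\bf Step 2}. For a finitely supported sequence $c$ on $\Gamma$ put $\widehat c(\eta)=\sum_nc_ne(-\sigma(n,\eta))$. We claim that for every $y\in\T$
\begin{equation}\label{eq:multicoset}
\sum_{n\in\Gamma}|c_n|^2\leq K_p\Big(\sum_{n\colon y-Bn\in E_r}|c_n|^2+\int_{F_r}|\widehat c(\eta)|^2d\eta\Big).
\end{equation}
Choose $n_0\in\Gamma\setminus\Gamma_B$ and $h_0\in H_B'$ with $\sigma(n_0,h_0)\equiv-1/p\pmod 1$. Let $b_j(\eta)$ be the part of the sum $\widehat c(\eta)$ taken over $n\in jn_0+\Gamma_B$, and let $b(\eta)=(b_j(\eta))_{j\in\Z/p\Z}$. Then
$$\widehat c(\eta+kh_0)=\sum_je(jk/p)\,b_j(\eta)=\sqrt p\,(\F b(\eta))_k.$$
By \eqref{eq:count}, Lemma \ref{lem:cheb} applies with $I=\{j\mid y-jBn_0\in E_r\}$ and $J=\{k\mid\eta+kh_0\in F_r\}$. It gives
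$$\sum_j|b_j(\eta)|^2\leq K_p\Big(\sum_{j\in I}|b_j(\eta)|^2+\frac1p\sum_k\big(1_{F_r}|\widehat c\,|^2\big)(\eta+kh_0)\Big).$$
Integration over $\eta\in\T$ yields \eqref{eq:multicoset}.

{\bf Step 3}. Put $R=pK_p$ and $\Pi=\{0,\dots,R-1\}^{2d}$. We apply \eqref{eq:multicoset} to the sequence
$$c_n(y)=R^{-d}\,1_\Pi(n)\,Z(V_n^Af)(y)$$
and integrate over $y\in\T$. By \eqref{eq:zak} we have $|c_n(y)|=R^{-d}|Zf(y-An)|$ for $n\in\Pi$, so the left-hand side integrates to $\|f\|_2^2$.

For large $p$ and $n\in\Pi$ we have $|An-Bn|\leq\sqrt{2d}\,Re^{-p^3}<r$. Thus $y-Bn\in E_r$ implies $y-An\in E$, and the sum on the right-hand side of \eqref{eq:multicoset} integrates to at most $\int_E|Zf|^2$.

For the last term, note that $\widehat{c(y)}(\eta)=Zf_\eta(y)$, where $f_\eta=R^{-d}\sum_{n\in\Pi}e(-\sigma(n,\eta))V^A_nf$. Both $Z$ and $Z_A$ are unitary, so \eqref{eq:zakA} gives
$$\int_\T|\widehat{c(y)}(\eta)|^2dy=\|Z_Af_\eta\|_2^2=\int_\T\Phi_R(u-\eta)\,|Z_Af(u)|^2du.$$
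Here $\Phi_R(v)=R^{-2d}|\sum_{n\in\Pi}e(\sigma(n,v))|^2$ is a product of $2d$ Fej\'er kernels. Its integral is $1$, and its integral outside the $r$-ball about the origin is at most $C_d/(rR)$. Hence $\int_{F_r}\Phi_R(u-\eta)\,d\eta\leq1_F(u)+C_d/(rR)$. Altogether,
$$\|f\|_2^2\leq K_p\Big(\int_E|Zf|^2+\int_F|Z_Af|^2\Big)+\frac{C_d}{rp}\|f\|_2^2.$$
None of the conditions on $p$ involves $f$. We fix $p$ so large that also $C_d/(rp)\leq1/2$, and the lemma follows.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{th:crit}]
(a) The upper frame bound follows from \eqref{eq:parseval}, as $Zg$ and $Z_Ag$ are bounded. Choose $\tau>0$ so that the sets $\{|Zg|>\tau\}$ and $\{|Z_Ag|>\tau\}$ have total measure greater than $1$. By continuity almost everywhere, their interiors $E$ and $F$ have the same measures. Now \eqref{eq:parseval} and Lemma \ref{lem:sampling} give the lower bound.

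(b) For $\tau>0$ consider the compact sets $E=\{|Zg|\geq\tau\}$ and $F=\{|Z_Ag|\geq\tau\}$. Their complements contribute at most $2\tau^2\|f\|_2^2$ to \eqref{eq:parseval}. So for small $\tau$
\begin{equation}\label{eq:EF}
\|f\|_2^2\lesssim\int_E|Zf|^2+\int_F|Z_Af|^2.
\end{equation}
The continuous function $|Zg|$ has a zero and is not identically zero. Hence the open set $\{0<|Zg|<\tau\}$ is nonempty, and $|E|<\nu(g)$. It remains to show that $|E|+|F|\geq1$.

Divide $\T$ into $k^{2d}$ cubes of side $1/k$. If $P$ is one of them and $Zh=k^d1_P$, then $\sum_{n\in k\Gamma}|\langle f,\pi_nh\rangle|^2=\int_P|Zf|^2$. The same holds for $Z_A$ and the lattice $kA\Gamma$. Suppose $l_1$ of the cubes meet $E$ and $l_2$ of them meet $F$. By \eqref{eq:EF} we obtain a frame made of $l_1+l_2$ Gabor systems, each over a lattice of density $k^{-2d}$. Theorem \ref{th:density} gives $(l_1+l_2)k^{-2d}\geq1$. As $E$ and $F$ are compact, the left-hand side tends to $|E|+|F|$ when $k\to\infty$.
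\end{proof}

\section{Construction of \texorpdfstring{$\Lambda$}{Lambda}}\label{sect:lambda}

\subsection{Rotations}\label{sub:rot}
Let $d=1$, so that $\Gamma=\Z[i]$. Let $w=a+bi$ have odd prime norm $p$. Then $w$ and $\overline w$ are coprime, and $\Gamma\cap(w/\overline w)\Gamma=w\Gamma$. So the rotation by $w/\overline w$ is a $p$-neighbour.

By Hecke's theorem \cite{Hecke}, every open sector contains infinitely many Gaussian integers of prime norm. Baire's theorem then shows that admissible angles form a dense $G_\delta$ set. One can also produce such an angle directly. Start with $w_1=2+i$. Given $w_k$ of norm $p_k$, take $w_{k+1}$ of the least prime norm $p_{k+1}>p_k$ such that
$$\big|w_{k+1}/\overline{w_{k+1}}-w_k/\overline{w_k}\big|<\tfrac12e^{-p_k^3}.$$
Then $e^{i\theta}=\lim w_k/\overline{w_k}$ defines an admissible angle.

\begin{lemma}\label{lem:angle}
If $\theta$ is admissible, then the rotation by $\theta$ is an admissible matrix, and $\tan\theta$ is finite and irrational.
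\end{lemma}

\begin{proof}
Suppose $e^{2i\theta}\in\mathbb Q(i)$. Then $|e^{2i\theta}-w^2/\overline w^2|$ is either zero or at least $c/p$, with $c>0$ independent of $w$, and it is zero for only finitely many $w$. This contradicts Definition \ref{def:angle}. So $e^{2i\theta}\notin\mathbb Q(i)$. This gives the claim on $\tan\theta$, and also $\Gamma\cap e^{i\theta}\Gamma=\{0\}$.
\end{proof}

\subsection{Higher dimensions}

\begin{lemma}\label{lem:dense}
Every nonempty open subset of $\Sp(2d,\R)$ contains $p$-neighbours for all large primes $p$.
\end{lemma}

\begin{proof}
Let $a_p$ be the diagonal matrix that multiplies $x_1$ by $p$, divides $\xi_1$ by $p$ and fixes the other coordinates. Put $G_0=\Sp(2d,\Z)$. Every element of $G_0a_pG_0$ is a $p$-neighbour. The finite set $G_0\backslash G_0a_pG_0$ has at least $p$ elements, because the shears $\xi_1\mapsto\xi_1+jx_1$, $0\leq j<p$, send $a_p^{-1}\Gamma$ to different lattices.

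The theorem on equidistribution of Hecke points \cite{COU, EO} states that, for $a_p\in\Sp(2d,\mathbb Q)$, the sets $G_0\backslash G_0a_pG_0$ become equidistributed in $G_0\backslash\Sp(2d,\R)$ with respect to the invariant probability measure whenever their cardinalities tend to infinity. In particular, they eventually meet the image of any nonempty open set.
\end{proof}

The condition $\Gamma\cap A\Gamma=\{0\}$ removes the countably many closed nowhere dense sets $\{A\mid An=m\}$, where $n,m\in\Gamma\setminus\{0\}$. So Lemma \ref{lem:dense} and Baire's theorem give the following.

\begin{lemma}\label{lem:baire}
For every prime $p$ and every $p$-neighbour $B$, let $O_B$ be an open neighbourhood of $B$ contained in $\{A\mid\|A-B\|<e^{-p^3}\}$. Then there is a residual set of matrices $A$ which are admissible and have approximations $B_p$ with $A\in O_{B_p}$.
\end{lemma}

\section{Structure of \texorpdfstring{$Z_B$}{ZB} for a neighbour}\label{sect:fibres}

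Fix a $p$-neighbour $B$ and $n_0\in\Gamma\setminus\Gamma_B$. The point $h=Bn_0\bmod\Gamma$ generates $H_B$. Let $Y\subset\T$ be a Borel fundamental domain for $H_B$, so $|Y|=1/p$.

\subsection{The fibres}
For $f\in L^2(\R^d)$ and $y\in Y$ put
$$f_y=\big(Zf(y+jh)\big)_{j\in\Z/p\Z}\in\CC^p.$$
This identifies $L^2(\R^d)$ with $L^2(Y;\CC^p)$. By \eqref{eq:zak}, the operator $V_n^B$ acts on each fibre by a matrix $V_n(y)$. If $n\in jn_0+\Gamma_B$, this matrix is a cyclic shift by $j$ places with unimodular weights. For almost every $y$ the matrices $V_n(y)$ form a representation of $\Gamma$. If $n\in\Gamma_B$, then $Bn\in\Gamma$ and $\sigma(Bn,Bn_0)\in\Z$, so the matrix is scalar:
\begin{equation}\label{eq:scalar}
V_n(y)=\gamma_n\,e(\sigma(Bn,y))\,\mathrm{Id},\qquad|\gamma_n|=1.
\end{equation}

Let $\mathbf e_j$ be the standard basis of $\CC^p$, and write $V_{n_0}(y)\mathbf e_j=\omega_j(y)\mathbf e_{j+1}$. Let $\lambda(y)$ be the principal $p$-th root of $\prod_j\omega_j(y)$. Let $\Theta(y)$ be the diagonal unitary matrix with entries $\vartheta_0=1$ and $\vartheta_{j+1}=\vartheta_j\omega_j/\lambda$. Then $\Theta^{-1}V_{n_0}\Theta$ is $\lambda$ times the unweighted cyclic shift. Hence the vectors
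$$v_k(y)=\Theta(y)\F^{*}\mathbf e_k,\qquad k\in\Z/p\Z,$$
form an orthonormal eigenbasis of $V_{n_0}(y)$. Since $n_0$ and $\Gamma_B$ generate $\Gamma$, there are measurable maps $\eta_k\colon Y\to\T$ such that, for almost every $y$,
$$V_n(y)v_k(y)=e(\sigma(n,\eta_k(y)))\,v_k(y),\qquad n\in\Gamma.$$

\subsection{Two identities}

\begin{lemma}\label{lem:fibres}
For every bounded Borel function $\psi$ on $\T$ and every $f\in L^2(\R^d)$,
\begin{align}
\int_\T\psi\,|Z_Bf|^2&=\int_Y\sum_k\psi(\eta_k(y))\,|\langle f_y,v_k(y)\rangle|^2dy,\label{eq:id1}\\
\int_\T\psi&=\int_Y\sum_k\psi(\eta_k(y))\,dy.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
Each formula asserts that two finite measures on $\T$ are equal, so it suffices to take $\psi=e(\sigma(n,\cdot))$ with $n\in\Gamma$. Then both sides of \eqref{eq:id1} equal $\langle V_n^Bf,f\rangle$.

The right-hand side of \eqref{eq:id2} becomes $\int_Y\tr V_n(y)\,dy$. For $n=0$ this is $p|Y|=1$. For $n\notin\Gamma_B$ the matrix has zero diagonal. For $n\in\Gamma_B\setminus\{0\}$, formula \eqref{eq:scalar} gives $\gamma_n\int_\T e(\sigma(Bn,y))\,dy=0$, because the integrand is $H_B$-invariant.
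\end{proof}

\section{Main lemma}\label{sect:lemma}

The next estimate requires no regularity of the two sets, and it includes the borderline case $|E|+|F|=1$. Both features are needed, since we apply it to zero sets of Zak transforms and want a strict inequality.

\begin{lemma}\label{lem:main}
Let $B$ be a $p$-neighbour, and let $E,F\subset\T$ be Borel sets with $|E|+|F|\geq1$. Then for every $g\in L^2(\R^d)$
$$\essinf_{y\in\T}\sum_{u\in H_B}|Zg(y+u)|^2\leq K_p^2\Big(\int_E|Zg|^2+\int_F|Z_Bg|^2\Big).$$
\end{lemma}

\begin{proof}
For $y\in Y$ put $I_y=\{j\mid y+jh\in E\}$ and $J_y=\{k\mid\eta_k(y)\in F\}$. By \eqref{eq:id2},
$$\int_Y(\#I_y+\#J_y)\,dy=|E|+|F|\geq1.$$
The integrand is an integer not exceeding $2p$. Let $Y_0$ be the set where it is at least $p$. Then $1\leq(p-1)(1/p-|Y_0|)+2p|Y_0|$, that is,
$$|Y_0|\geq\frac1{p(p+1)}\geq\frac1{K_p}.$$
For $y\in Y_0$ apply Lemma \ref{lem:cheb} to $c=\Theta(y)^{-1}g_y$. Since $|c_j|=|Zg(y+jh)|$ and $(\F c)_k=\langle g_y,v_k(y)\rangle$, we get
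$$\|g_y\|^2\leq K_p\Big(\sum_{j\in I_y}|Zg(y+jh)|^2+\sum_{k\in J_y}|\langle g_y,v_k(y)\rangle|^2\Big).$$
Integrate the left-hand side over $Y_0$ and the right-hand side over $Y$, and use \eqref{eq:id1} with $\psi=1_F$.
\end{proof}

\begin{lemma}\label{lem:holder}
Let $A\in\Sp(2d,\R)$, and let $g\in\QQ$ with exponent $s>0$. Then $\rho_g(A,B)\lesssim\|A-B\|^{s/(s+2)}$ for all symplectic $B$ close to $A$.
\end{lemma}

\begin{proof}
Write $B=\exp(X)A$, where $X$ is in the symplectic Lie algebra and $\|X\|\lesssim\|A-B\|$. Up to a unimodular factor, $\mu(\exp X)=e^{iQ}$. Here $Q$ is self-adjoint and acts on $\Sch$ as a quadratic expression in the operators $t_j,\partial_j$, with coefficients linear in $X$ (see \cite[Chapter 4]{Fol}). Hence $|Z_Bg|=|Z_Ae^{-iQ}g|$, and $\rho_g(A,B)\leq\|e^{-iQ}g-g\|_2$.

Fix $\chi\in C_c^\infty(\R^d)$ with $0\leq\chi\leq1$ and $\chi=1$ near the origin. For $R\geq1$, let $g_R$ be obtained by multiplying $g$ by $\chi(t/R)$ and then applying the Fourier multiplier $\chi(\xi/R)$. The moment conditions give $\|g-g_R\|_2\lesssim R^{-s}$. Further, $g_R$ is the convolution of $R^d\widehat\chi(-Rt)$ with a function of norm at most $\|g\|_2$ supported in $\{|t|\lesssim R\}$. So $g_R\in\Sch$, and by Young's inequality $\|t^\alpha\partial^\beta g_R\|_2\lesssim R^2$ for $|\alpha|+|\beta|\leq2$. Therefore
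$$\|e^{-iQ}g-g\|_2\leq2\|g-g_R\|_2+\|Qg_R\|_2\lesssim R^{-s}+\|X\|R^2.$$
Take $R=\|X\|^{-1/(s+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:up}]
Since $Zg$ is Riemann integrable and nonzero, there is $\kappa>0$ such that $|Zg|\geq\kappa$ a.e.\ on a nonempty open set. By Lemma \ref{lem:equi}, for large $p$ this set meets every coset of $H_{B_p}$.

Suppose $\nu(g)+\nu_A(g)\leq1$. Then $E=\{Zg=0\}$ and $F=\{Z_Ag=0\}$ satisfy $|E|+|F|\geq1$. For large $p$, Lemma \ref{lem:main} gives
$$\kappa^2\leq K_p^2\int_F|Z_{B_p}g|^2\leq K_p^2\,\rho_g(A,B_p)^2,$$
which contradicts \eqref{eq:reg}.

If $g\in\QQ$, then Lemma \ref{lem:holder} gives $K_p\rho_g(A,B_p)\lesssim\exp\big(p^2\log p-\frac s{s+2}p^3\big)\to0$.
\end{proof}

\section{Proof of Theorem 1}\label{sect:th1}

The first assertion was proved in Subsection \ref{sub:rot}. Let $A$ be the rotation by an admissible angle $\theta$. It is an admissible matrix by Lemma \ref{lem:angle}. In view of Theorems \ref{th:crit} and \ref{th:up}, it is enough to show that every $g\in\K$ has the following property:
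\begin{equation}\label{eq:prop}
g\in\QQ,\quad\text{and both $Zg$ and $Z_Ag$ are Riemann integrable.}
\end{equation}

{\bf Step 1}. The functions with property \eqref{eq:prop} form a linear space, and this space contains $M^1\cap\QQ$. It is invariant under the Fourier transform. Indeed, $Z\widehat f(x,\xi)=e(x\xi)Zf(-\xi,x)$, and the Fourier transform is the metaplectic operator of a rotation, so it commutes with $\mu(A)$ up to a unimodular factor. Thus we may assume $g\in\BB$.

{\bf Step 2}. Such a function is bounded, so $\int|t||g|^2<\infty$. Also $|\widehat g(\xi)|\lesssim(1+|\xi|)^{-1}$. Hence $g\in\QQ$. Next, $\sum_k\sup_{[k,k+1]}|g|\leq\|g\|_1+\Var g$, so the series for $Zg$ converges uniformly on $[0,1]^2$. Thus $Zg$ is bounded, and it is continuous outside countably many vertical lines.

{\bf Step 3}. It remains to treat $Z_Ag$. We have
$$A^{-1}=\begin{pmatrix}1&\tan\theta\\0&1\end{pmatrix}\begin{pmatrix}1/\cos\theta&0\\0&\cos\theta\end{pmatrix}\begin{pmatrix}1&0\\-\tan\theta&1\end{pmatrix}.$$
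From right to left, the corresponding metaplectic operators are a multiplication by a chirp $e(\gamma t^2)$, a dilation, and the Fourier multiplier $e(\alpha\xi^2)$ with $|\alpha|=|\tan\theta|/2$. By Lemma \ref{lem:angle}, $\alpha$ is irrational. Since $tg\in L^1$, the first two operators take $g$ to an integrable function $f$ of bounded variation. So, up to a constant factor,
\begin{equation}\label{eq:schr}
Z_Ag(x,\xi)=\sum_{j\in\Z}e\big(\alpha(\xi+j)^2+x(\xi+j)\big)\widehat f(\xi+j)=e(x\xi+\alpha\xi^2)\,(\mathcal E_\alpha u_\xi)(x+2\alpha\xi)
\end{equation}
almost everywhere. Here the series converge in $L^2$, and
$$u_\xi(x)=\sum_{k\in\Z}f(x+k)e(-\xi(x+k)),\qquad\mathcal E_\alpha u(x)=\sum_{j\in\Z}\widehat u(j)\,e(\alpha j^2+jx).$$

{\bf Step 4}. Oskolkov's theorem \cite{Osk} (see also \cite{ET}) states that, for irrational $\alpha$, the function $\mathcal E_\alpha u$ is continuous whenever $u$ has bounded variation on $\R/\Z$. By the closed graph theorem, $\mathcal E_\alpha$ is a bounded operator from $BV(\R/\Z)$ to $C(\R/\Z)$.

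By dominated convergence, the map $\xi\mapsto f(t)e(-\xi t)$ is continuous in the norm $\|\cdot\|_1+\Var$. Periodization does not increase this norm, so $\xi\mapsto u_\xi$ is continuous with values in $BV(\R/\Z)$. Hence the right-hand side of \eqref{eq:schr} is jointly continuous. This proves \eqref{eq:prop}. \qed

\section{Proof of Theorem 2}\label{sect:th2}

For $g\in M^1$, both $Zg$ and $Z_Ag$ are continuous. So part (i) follows from Lemma \ref{lem:baire} and Theorems \ref{th:crit} and \ref{th:up}.

For part (ii), write $\mathcal C$ as the union of an increasing sequence of compact sets $\mathcal C_j$. The map $(A,g)\mapsto|Z_Ag|\in L^2(\T)$ is continuous. Hence, for a $p$-neighbour $B$, the set
$$O_B=\Big\{A\ \Big|\ \|A-B\|<e^{-p^3},\ \ \max_{g\in\mathcal C_p}\rho_g(A,B)<e^{-p^3}\Big\}$$
is an open neighbourhood of $B$. For $A$ in the residual set given by Lemma \ref{lem:baire}, condition \eqref{eq:reg} holds for every $g\in\mathcal C$. Theorems \ref{th:crit} and \ref{th:up} finish the proof. \qed

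\begin{proof}[Proof of Corollary \ref{cor:1}]
Let $g\ne0$, and let
$$S=Z^{-1}|Zg|^2Z+Z_A^{-1}|Z_Ag|^2Z_A$$
be the operator of the quadratic form \eqref{eq:parseval}. It is invertible by Theorem \ref{th:2}. Conjugation by $\pi_z$ translates the smooth multipliers $|Zg|^2$ and $|Z_Ag|^2$ by $z$ and $A^{-1}z$, respectively. So $z\mapsto\pi_zS\pi_z^{-1}$ is smooth in the operator norm, and then so is $z\mapsto\pi_zS^{-1}\pi_z^{-1}$.

A function $\varphi$ lies in $\Sch$ exactly when $z\mapsto\pi_z\varphi$ is smooth with values in $L^2$. Therefore $S^{-1}$ preserves $\Sch$. Every $\varphi\in\Sch$ thus has an expansion $\varphi=S(S^{-1}\varphi)=\sum_{\lambda\in\Lambda_A}c_\lambda\pi_\lambda g$ with rapidly decreasing coefficients. The series converges in $\Sch$, so $\langle f,\varphi\rangle=0$.
\end{proof}

\section{Proof of Theorem 3}\label{sect:th3}

\subsection{The density}
Symplectic maps preserve universality and the Beurling densities, and they act transitively on nonzero vectors. So we may assume that the period $w$ of $\Lambda_1$ is the unit vector in the direction $\xi_1$. Then $\Lambda_1=\Sigma+\Z w$, where $\Sigma=\Lambda_1\cap\{0\leq\xi_1<1\}$.

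Fix $k\in\N$ and a nonzero $g\in C_c^\infty(\R^d)$ supported in $\{0<t_1<1/k\}$. For $z\in\Sigma$ and $f\in L^2(\R^d)$, we have $\langle f,\pi_{z+jw}g\rangle=\widehat u(j)$ for a function $u\in L^2(\R)$ supported in an interval of length $1/k$. Hence
$$\sum_{j\in\Z}|\langle f,\pi_{z+jw}g\rangle|^2=\|u\|_2^2=k\sum_{j\in k\Z}|\langle f,\pi_{z+jw}g\rangle|^2.$$
So $g$ also generates a frame over $(\Lambda\setminus\Lambda_1)\cup(\Sigma+k\Z w)$. Counting along lines parallel to $w$ gives $D^+(\Sigma+k\Z w)\leq D^+(\Lambda)/k$. By Theorem \ref{th:density}, we have $D^+(\Lambda)<\infty$ and
$$1\leq D^-(\Lambda\setminus\Lambda_1)+D^+(\Lambda)/k.$$
Letting $k\to\infty$ proves the first claim of part (i). If $\Lambda=\Lambda_1\cup\Lambda_2$ and both sets have periods, then $\Lambda\setminus\Lambda_1$ and $\Lambda\setminus\Lambda_2$ are disjoint, so $D^-(\Lambda)\geq2$.

\subsection{Three lemmas}
We turn to part (ii). If $\Gamma\cap A\Gamma\ne\{0\}$, then $\Lambda_A$ has a period and part (i) applies. So from now on $\Gamma\cap A\Gamma=\{0\}$.

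The first lemma finds nearby points of the two lattices whose time-frequency shifts almost anticommute.

\begin{lemma}\label{lem:pairs}
There is a sequence of pairs $(u,v)\in\Gamma\times A\Gamma$ along which $v-u\to0$, $\sigma(u,v)\to1/2\pmod1$ and $|u|\to\infty$.
\end{lemma}

\begin{proof}
The group $G=\Gamma+A\Gamma$ is dense in $\R^{2d}$, since its annihilator is $\Gamma\cap A\Gamma$. Each $\delta\in G$ is uniquely of the form $v-u$ with $(u,v)\in\Gamma\times A\Gamma$. Put $q(\delta)=\sigma(u,v)\in\R/\Z$. As $\sigma$ is integer-valued on each of the two lattices, for $\delta'=v'-u'$ we have
\begin{equation}\label{eq:polar}
q(\delta+\delta')-q(\delta)-q(\delta')=\sigma(u,v')+\sigma(u',v)=\sigma(u+v,\delta')\pmod1.
\end{equation}
Let $C\subset\R/\Z$ be the set of limit points of $q(\delta)$ as $\delta\to0$. It is closed and nonempty. Taking $\delta'$ much smaller than $\delta$ in \eqref{eq:polar} shows that $C+C\subset C$. So $C$ is a closed subgroup.

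Suppose $C$ has finite order $k$. Then $kq(\delta)\to0$ as $\delta\to0$. By \eqref{eq:polar}, there is $\eps>0$ such that $\dist(k\sigma(u+v,\delta'),\Z)\leq1/4$ for all $\delta,\delta'\in G$ of length less than $\eps$. By density, this holds for all $\delta'$ in the $\eps$-ball of $\R^{2d}$. The ball is connected, so $k\eps|u+v|\leq1/4$. Then $G$ has only finitely many points in this ball, which contradicts its density.

Thus $C=\R/\Z$, and $1/2\in C$. Along a corresponding sequence $\delta\ne0$ eventually, while $\delta\to0$. This forces $|u|\to\infty$.
\end{proof}

On the torus $(\R/\Z)^N$, let $\mathcal T$ be the Fourier multiplier with symbol $i^{k\cdot k}$, $k\in\Z^N$.

\begin{lemma}\label{lem:talbot}
If $N$ is divisible by $3$, there are smooth functions $a,b$ on $(\R/\Z)^N$ such that $a+\mathcal Tb=1$ and both closed supports have measure at most $10/N$.
\end{lemma}

\begin{proof}
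Take $\beta\in C_c^\infty((0,1/2)^N)$ equal to $1$ on an open set of measure at least $(1-1/N)2^{-N}$. For $x\in\{0,1\}^N$ put $\beta_x=\beta(\cdot-x/2)$ and $|x|=\sum_jx_j$. For an integer $k$ we have $i^{k^2}=\frac{1+i}2\big(1-i(-1)^k\big)$. The Hamming distance between $x$ and $z$ is $|x|+|z|-2x\cdot z$. Hence
$$\mathcal T\beta_z=\Big(\frac{1+i}2\Big)^N\sum_x(-i)^{|x|+|z|}(-1)^{x\cdot z}\beta_x.$$
Let $P$ be the polynomial of degree at most $N/3$ with $P(l)=i^l$ for all integers $N/3\leq l\leq2N/3$. Substituting $x_j=(1-(-1)^{x_j})/2$, we can write $P(|x|)=\sum_{|z|\leq N/3}c_z(-1)^{x\cdot z}$. Put
$$b=\Big(\frac{1+i}2\Big)^{-N}\sum_{|z|\leq N/3}c_z\,i^{|z|}\beta_z,\qquad a=1-\mathcal Tb=1-\sum_x(-i)^{|x|}P(|x|)\beta_x.$$
Then $a$ vanishes wherever $\beta_x=1$ for some $x$ with $N/3\leq|x|\leq2N/3$. By Chebyshev's inequality, the proportion of $x$ with $\big||x|-N/2\big|\geq N/6$ is at most $9/N$. So $|\supp b|\leq9/N$ and $|\supp a|\leq10/N$.
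\end{proof}

\begin{lemma}\label{lem:split}
For every $\eta>0$ there is $C(\eta)\geq1$ with the following property. For all $f\in M^1$ and $\eps>0$ there are $f',f''\in M^1$ such that
$$\nu(f')\leq\eta,\quad\nu_A(f'')\leq\eta,\quad\|f'\|_{M^1}+\|f''\|_{M^1}\leq C(\eta)\|f\|_{M^1},\quad\|f-f'-f''\|_{M^1}<\eps.$$
\end{lemma}

\begin{proof}
Fix $N$ divisible by $3$ with $10/N<\eta$, and take $a,b$ from Lemma \ref{lem:talbot}. Let $\tau>0$ be small. By Lemma \ref{lem:pairs} we can choose pairs $(u_j,v_j)$, $1\leq j\leq N$, one after another, so that with $\delta_j=v_j-u_j$
$$|\delta_j|<\tau,\qquad\dist\big(\sigma(u_j,v_j),\tfrac12+\Z\big)<\tau,$$
$$|\delta_j|(|u_l|+|v_l|)<\tau\quad\text{and}\quad|u_l|<\tau|u_j|\quad\text{for }l<j.$$
Modulo $1$ we have $\sigma(u_j,\delta_j)=\sigma(u_j,v_j)$ and $\sigma(u_j,\delta_l)=\sigma(u_j,v_l)=\sigma(v_l,\delta_j)$. So, as $\tau\to0$, the number $e(\sigma(\delta_j,u_l))$ tends to $-1$ if $j=l$, and to $1$ otherwise.

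Put $U_j=\pi_{u_j}$ and $W_j=i\,\pi_{u_j}\pi_{\delta_j}$. The $U_j$ commute with one another. So do the $W_j$, since $W_j$ is a unimodular multiple of $\pi_{v_j}$. Fix $k\in\Z^N$. In the product $W^k=\prod_jW_j^{k_j}$ move all the operators $\pi_{\delta_j}$ to the right. This gives $W^k=c_k(\tau)\,U^k\prod_j\pi_{\delta_j}^{k_j}$, where
$$c_k(\tau)\to\prod_ji^{k_j}(-1)^{k_j(k_j-1)/2}=i^{k\cdot k}.$$
Time-frequency shifts act on $M^1$ isometrically and strongly continuously. Therefore
\begin{equation}\label{eq:WU}
\|W^kf-i^{k\cdot k}U^kf\|_{M^1}\to0\quad\text{as }\tau\to0.
\end{equation}

Define $f'=\sum_k\widehat a(k)U^kf$ and $f''=\sum_k\widehat b(k)W^kf$. The norm bound holds with $C(\eta)=\sum_k(|\widehat a(k)|+|\widehat b(k)|)$. Since $a+\mathcal Tb=1$,
$$f-f'-f''=\sum_k\widehat b(k)\big(i^{k\cdot k}U^kf-W^kf\big).$$
This tends to $0$ in $M^1$ by \eqref{eq:WU} and dominated convergence.

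Finally, $Zf'(y)=a(\Psi(y))Zf(y)$, where $\Psi(y)=(\sigma(u_j,y))_{j=1}^N\in(\R/\Z)^N$. For fixed $k\ne0$ and small $\tau$ we have $\sum_jk_ju_j\ne0$. So the image of Lebesgue measure under $\Psi$ tends weakly to Lebesgue measure. As $\supp a$ is closed,
$$\limsup_{\tau\to0}\nu(f')\leq|\supp a|<\eta.$$
By \eqref{eq:zakA}, $Z_Af''$ has the same form, with $b$ in place of $a$ and a translate of the map $y\mapsto(\sigma(A^{-1}v_j,y))_j$ in place of $\Psi$. Also $\sum_jk_jv_j\ne0$ for fixed $k\ne0$ and small $\tau$. Hence $\nu_A(f'')<\eta$ for small $\tau$.
\end{proof}

\subsection{The window}
Take a smooth function $f$ that is nonzero exactly on $(0,1/2)\times(0,1)^{d-1}$. Then $\nu(f)=1/2$. Put $r_0=f$ and $\eta_l=2^{-l}/8$. Using Lemma \ref{lem:split}, write successively, for $l\geq1$,
$$r_{l-1}=f_l'+f_l''+r_l,\qquad\nu(f_l')\leq\eta_l,\quad\nu_A(f_l'')\leq\eta_l,\quad\|r_l\|_{M^1}\leq\frac{2^{-l}}{C(\eta_{l+1})},$$
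with $\|f_l'\|_{M^1}+\|f_l''\|_{M^1}\leq C(\eta_l)\|r_{l-1}\|_{M^1}$. The series $f'=\sum_lf_l'$ and $g=\sum_lf_l''$ converge in $M^1$. We have $f=f'+g$, with $\nu(f')\leq1/8$ and $\nu_A(g)\leq1/8$.

The window $g$ is nonzero, because $\nu(f')<\nu(f)$. Moreover,
$$\nu(g)+\nu_A(g)\leq\nu(f)+\nu(f')+\nu_A(g)\leq\tfrac34.$$
By Theorem \ref{th:crit}(b), the system $\G(g,\Lambda_A)$ is not a frame. \qed

\begin{thebibliography}{99}

\bibitem{AW} J. Alman, R. Williams, {\it Probabilistic rank and matrix rigidity}, Proc. 49th ACM STOC (2017), 641--652.

\bibitem{BCL} R. Balan, P. Casazza, Z. Landau, {\it Redundancy for localized frames}, Israel J. Math. 185 (2011), 445--476.

\bibitem{BKL} Yu. Belov, A. Kulikov, Yu. Lyubarskii, {\it Gabor frames for rational functions}, Invent. Math. 231 (2023), 431--466.

\bibitem{BM} Yu. Belov, M. Mironov, {\it Density characterizes Gabor frames only for Gaussian windows}, arXiv:2612.33278.

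\bibitem{BFLT} S. Bertolini, E. Florit-Simon, L. Liehr, M. A. Taylor, {\it Universal completeness of exponentials}, arXiv:2609.20805.

\bibitem{BvV} M. Bownik, J. T. van Velthoven, {\it Frame redundancy and Beurling density}, preprint (2025).

\bibitem{CDH} O. Christensen, B. Deng, C. Heil, {\it Density of Gabor frames}, Appl. Comput. Harmon. Anal. 7 (1999), 292--304.

\bibitem{COU} L. Clozel, H. Oh, E. Ullmo, {\it Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001), 327--351.

\bibitem{TP} J. de Dios Pont, K. Gr\"ochenig, L. Liehr, I. Shafkulovska, M. A. Taylor, {\it Gabor frames of totally positive functions: a complete characterization}, arXiv:2608.04992.

\bibitem{ET} M. B. Erdo\u{g}an, N. Tzirakis, {\it Talbot effect for the cubic nonlinear Schr\"odinger equation on the torus}, Math. Res. Lett. 20 (2013), 1081--1090.

\bibitem{EO} A. Eskin, H. Oh, {\it Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems 26 (2006), 163--167.

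\bibitem{FG} H. G. Feichtinger, K. Gr\"ochenig, {\it Banach spaces related to integrable group representations and their atomic decompositions, I}, J. Funct. Anal. 86 (1989), 307--340.

\bibitem{Fol} G. B. Folland, {\it Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{Gro} K. Gr\"ochenig, {\it Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{Hecke} E. Hecke, {\it Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen, II}, Math. Z. 6 (1920), 11--51.

\bibitem{KPR} F. Krahmer, G. E. Pfander, P. Rashkov, {\it Uncertainty in time-frequency representations on finite Abelian groups and applications}, Appl. Comput. Harmon. Anal. 25 (2008), 209--225.

\bibitem{LPW} J. Lawrence, G. E. Pfander, D. Walnut, {\it Linear independence of Gabor systems in finite dimensional vector spaces}, J. Fourier Anal. Appl. 11 (2005), 715--726.

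\bibitem{L} Yu. Lyubarskii, {\it Frames in the Bargmann space of entire functions}, in: Entire and Subharmonic Functions, Adv. Soviet Math., Amer. Math. Soc., 1992.

\bibitem{MM} B. Matei, Y. Meyer, {\it Simple quasicrystals are sets of stable sampling}, Complex Var. Elliptic Equ. 55 (2010), 947--964.

\bibitem{OU} A. Olevskii, A. Ulanovskii, {\it Universal sampling and interpolation of band-limited signals}, Geom. Funct. Anal. 18 (2008), 1029--1052.

\bibitem{Osk} K. I. Oskolkov, {\it A class of I. M. Vinogradov's series and its applications in harmonic analysis}, in: Progress in Approximation Theory, Springer, 1992, 353--402.

\bibitem{SW} K. Seip, R. Wallst\'en, {\it Density theorems for sampling and interpolation in the Bargmann--Fock space, II}, J. Reine Angew. Math. 429 (1992), 107--114.

\bibitem{Sem} A. V. Semenov, {\it Universal frame set for rational functions}, arXiv:2510.25930.

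\bibitem{Tao} T. Tao, {\it An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. 12 (2005), 121--127.

\bibitem{VB} R. Venkataramani, Y. Bresler, {\it Perfect reconstruction formulas and bounds on aliasing error in sub-Nyquist nonuniform sampling of multiband signals}, IEEE Trans. Inform. Theory 46 (2000), 2173--2183.

\end{thebibliography}

\end{document}
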